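\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp bounds for Diophantine exponents of lattices in terms of edge stars of Klein polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ang}{ang}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
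\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
Bigushev and German proved that the Diophantine exponent $\omega$ of a three-dimensional lattice is at most $\frac23\sigma$, where $\sigma$ measures the growth of the determinants of edge stars of its Klein polyhedra. We find the largest possible value of $\omega$ for every finite $\sigma$. In arbitrary dimension $d$ we prove that $\omega\leq\frac{d-1}d\sigma$ and that this constant is optimal.
\end{abstract}

\section{Introduction}

\paragraph{The irrationality exponent.}
For an irrational number $\theta=[a_0;a_1,a_2,\ldots]$ with convergents $p_n/q_n$, the irrationality exponent can be read off from the partial quotients:
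\begin{equation}\label{eq:mu}
  \mu(\theta)=2+\limsup_{n\to\infty}\frac{\log a_{n+1}}{\log q_n}.
\end{equation}
Both sides have analogues for lattices. Our subject is how large the analogue of the left-hand side can be when that of the right-hand side is given.

\paragraph{Klein polyhedra.}
Let $\La\subset\R^d$, $d\geq2$, be a lattice of determinant $1$. We call it \emph{irrational} if no nonzero point of $\La$ has a zero coordinate. The convex hulls of the nonzero lattice points in the $2^d$ orthants are the \emph{Klein polyhedra} of $\La$. For irrational $\La$ they are closed and locally polyhedral \cite{moussafir}. By a \emph{vertex} we mean a vertex of any of them. The \emph{edge vectors} at a vertex $v$ are the primitive lattice vectors $p^1,\ldots,p^n$ directed along the edges leaving $v$. The role of a partial quotient is played by German's \emph{determinant of the edge star} \cite{german_2007},
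\[
  \Delta(v)=\det\mathrm{St}_v=\sum_{i_1<\ldots<i_d}|\det(p^{i_1},\ldots,p^{i_d})|.
\]

\paragraph{The Diophantine exponent of a lattice.}
Let $|x|$ be the sup-norm and let $N(x)=|x_1\cdots x_d|$. Put
\[
  \omega(\La)=\frac1d\limsup_{\substack{x\in\La\\ |x|\to\infty}}\frac{\log(1/N(x))}{\log|x|},
  \qquad
  \sigma(\La)=\limsup_{\substack{v\text{ a vertex}\\ |v|\to\infty}}\frac{\log\Delta(v)}{\log|v|}.
\]
The first quantity is the \emph{Diophantine exponent} of $\La$, see \cite{german_2017}. It takes all values in $[0,\infty]$, as Moshchevitin showed recently \cite{moshchevitin}. For $d=2$ formula \eqref{eq:mu} becomes $\omega=\frac12\sigma$. The problem of extending this relation to higher dimensions was raised in \cite{german_problems}. Bigushev and German \cite{BG} proved that
\begin{equation}\label{eq:BG}
  \omega(\La)\leq\tfrac23\sigma(\La)\qquad(d=3),
\end{equation}
see also \cite[Section 7.3]{german_survey}. We know of no later improvement of \eqref{eq:BG} and of no published analogue for $d\geq4$.

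\section{Statement of the main results}

Put $s_0=(3+\sqrt{33})/2=4.372\ldots$ and
\[
  f(s)=\begin{cases}
    \dfrac{5s}{12}+\dfrac{s^2}8, & 0\leq s\leq\frac23,\\[3mm]
    \dfrac s2, & \frac23\leq s\leq s_0,\\[3mm]
    \dfrac{2(s+3)^2}{3(s+7)}-1, & s\geq s_0.
  \end{cases}
\]
This function is continuous and strictly increasing.

\begin{theorem}\label{t:3}
  Every irrational lattice $\La\subset\R^3$ with $\sigma(\La)<\infty$ satisfies
  \[ \omega(\La)\leq f(\sigma(\La)). \]
  For every $s\geq0$ there is an irrational lattice $\La\subset\R^3$ with $\sigma(\La)=s$ and $\omega(\La)=f(s)$.
\end{theorem}

For $s\geq s_0$ we have $f(s)=\frac23s-\frac53+\frac{32}{3(s+7)}$. Thus Theorem \ref{t:3} improves \eqref{eq:BG} whenever $0<\sigma<\infty$, although the constant $\frac23$ itself cannot be decreased. The best constant can be found in all dimensions.

\begin{theorem}\label{t:d}
  Let $d\geq3$. Every irrational lattice $\La\subset\R^d$ satisfies
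  \[ \omega(\La)\leq\frac{d-1}d\,\sigma(\La). \]
  The constant is optimal: there is $c_d$ such that for every sufficiently large $\lambda$ some irrational lattice has $\omega(\La)\geq\frac{d-1}d\lambda$ and $\sigma(\La)\leq\lambda+c_d$.
\end{theorem}

The inequalities are proved in Sections \ref{s:d} and \ref{s:3}, and the extremal lattices are constructed in Sections \ref{s:upper}--\ref{s:sharp}. In Section \ref{s:equality} we show that another characteristic of edge stars gives an exact analogue of \eqref{eq:mu}.

\paragraph{Conventions.}
When working with one vertex $v$ we may reflect the coordinates so that its Klein polyhedron $\cK$ lies in the positive orthant $\cO$. Let $T_v$ be the cone spanned by the edge vectors. Its dual cone $T_v^*$ consists of those $a$ for which $\ip a\cdot$ attains its minimum over $\cK$ at $v$. Since $\cK$ is closed, $\cK+\cO=\cK$. Hence $T_v$ contains the standard basis vectors $e_j$, the point $v$ is interior to $T_v$, and $T_v^*\subset\cO$. Each edge vector $p$ has $v+p\in\cK$, so $p_k>-v_k$ for all $k$. The box $\{|x_k|<v_k\ \forall k\}$ contains no nonzero lattice point $x$, for otherwise $v\pm x\in\cK$. Hence $N(v)\leq1$. The dual lattice is denoted by $\La^*$.

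\section{Proof of the inequality in Theorem \ref{t:d}}\label{s:d}

\begin{lemma}\label{l:key}
  \textup{(i)} For each edge vector $p$ at $v$ we have $\Delta(v)v-p\in T_v$. In particular, $\ip a{v+p}\leq2\Delta(v)\ip av$ for all $a\in T_v^*$.

  \textup{(ii)} For each nonzero $x\in\La$ there is a vertex $v$ in the same orthant such that $|v_k|\leq d|x_k|$ and $|p_k|\leq2d\Delta(v)|x_k|$ for all $k$ and all edge vectors $p$ at $v$.
\end{lemma}

\begin{proof}
  Each facet of $T_v$ is given by an inequality $\phi\geq0$, where $\phi=\pm\det(p^{i_1},\ldots,p^{i_{d-1}},\,\cdot\,)$. Here $\phi(v)$ is a positive integer and $\phi(p)\leq\Delta(v)$, which gives (i). For (ii) assume $x\in\cO$, put $a=(1/x_1,\ldots,1/x_d)$, and let $v$ be a vertex minimizing $\ip a\cdot$. Then $\ip av\leq d$, and (i) applies.
\end{proof}

Let $s>\sigma(\La)$, so that $\Delta(v)\ll|v|^s$ for all vertices. Take $x$ and $v$ as in (ii). The vector $v$ and some $d-1$ edge vectors are linearly independent. Estimating their determinant, we get
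\[ 1\ll\Delta(v)^{d-1}N(x)\ll|x|^{(d-1)s}N(x). \]
Hence $d\,\omega(\La)\leq(d-1)s$, which proves the inequality. Moreover, a nonzero $y\in\La^*$ takes a nonzero integer value on some edge vector at $v$. Therefore
\begin{equation}\label{eq:pair}
  |x|^s\max_k|x_ky_k|\gg1\qquad\text{for all nonzero }x\in\La,\ y\in\La^*.
\end{equation}

\section{Proof of the inequality in Theorem \ref{t:3}}\label{s:3}

The gain over \eqref{eq:BG} comes from vertices other than the one at which $N$ is small. We find them with the help of the dual lattice.

\begin{proposition}\label{p:dual}
  Let $d=3$ and let $y\in\La^*$ be primitive, with $N(y)$ positive and sufficiently small. Then there is a vertex $v$ with $|v_ky_k|\ll N(y)^{1/2}$ for all $k$ and $\Delta(v)\gg1/N(y)$.
\end{proposition}

\begin{proof}
  Multiply the $k$-th coordinate by $y_k$. The lattice now has determinant $\delta^2=N(y)$, the form $x_1+x_2+x_3$ maps it onto $\Z$, and the kernel $P$ has covolume $\asymp\delta^2$. In the plane of $P$ the unit ball of $|\cdot|$ is a regular hexagon. The orthants cut this plane into six sectors, which are the cones over the sides of the hexagon.

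  Let $c>0$ be a small absolute constant. We claim that some sector contains a point $v\in P$ with $0<|v|\ll\delta$ such that all other nonzero points of $P$ in it have norm at least $(1+c)|v|$. Take a shortest vector $v'$ of $P$, of norm $t\ll\delta$. If it does not have this property, its sector contains $v''\in P$ with $t\leq|v''|<(1+c)t$ and $|v''-v'|\geq t$. Then $v'/t$ and $v''/t$ are within $O(c)$ of adjacent vertices of the hexagon. Every point of the plane is within $(\frac23+O(c))t$ of $\Z v'+\Z v''$, so this lattice is $P$. Two of the six points $\pm v',\pm v'',\pm(v'-v'')$ share a sector, so some sector contains none of them. That sector contains one point of norm $(2+O(c))t$, and its other nonzero points have norm at least $(3-O(c))t$. The claim follows.

  Permute and reflect the coordinates so that the sector of $v$ is $\cO\cap\{x_3=x_1+x_2\}$. Lattice points of $\cO$ outside this plane have $x_1+x_2+x_3\geq1$. So $v$ is the unique minimizer of this sum on $\cK$, and is a vertex. An edge vector $p$ lying in the plane has $p_3\geq cv_3$ and $p_1,p_2>-v_3$. Hence the three forms
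  \[ x_3+cx_2,\qquad x_3+cx_1,\qquad x_1+x_2 \]
  are positive at it. The $j$-th form vanishes at $e_j\in T_v$, so it is nonpositive at some edge vector $p^j$. This vector lies outside the plane and has $p^j_k=O(\delta)$ for $k\neq j$. Therefore $p^j_j\geq\frac12$, and $\Delta(v)\geq\delta^{-2}|\det(p^1,p^2,p^3)|\gg\delta^{-2}$.
\end{proof}

Fix $s>\sigma(\La)$ and put $\nu=3\omega(\La)$, which is finite by Section \ref{s:d}. We have to show that $\nu\leq3f(s)$. As $3f(s)\geq s$, we may assume $\nu>s$. Take a sequence of primitive points $u\in\La$ with
\[ U=|u|\to\infty,\qquad D=1/N(u)=U^{\nu+o(1)}. \]
Passing to a subsequence, and permuting and reflecting coordinates, we may assume that $U=u_1\geq u_2\geq u_3>0$ and
\[ u_2=U^{1-\alpha+o(1)},\qquad u_3=U^{1-\beta+o(1)},\qquad \alpha+\beta=\nu+3. \]

\paragraph{Step 1. Three long edges.}
As in \cite{BG}, we equalize the coordinates of $u$ by putting $\tilde x_k=x_k/u_k$. In these coordinates $\La$ has determinant $D$. Lemma \ref{l:key}(ii) gives a vertex $v\in\cO$ with $|\tilde v|\leq3$ whose edge vectors satisfy $|\tilde p|\ll U^s$. If $x\in\La\setminus\Z u$, then for one of these vectors $D\leq|\det(\tilde u,\tilde x,\tilde p)|\ll|\tilde x|U^s$. So $|\tilde x|\gg DU^{-s}\to\infty$, and in particular $v=u$.

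Since $e_j\in T_u$, some edge vector $p^j$ has $\sum_{k\neq j}\tilde p^j_k\leq0$. Then $|\tilde p^j_k|<1$ for $k\neq j$, and $L_j=\tilde p^j_j\to\infty$. We may assume that $L_j=U^{l_j+o(1)}$. As $\Delta(u)\gg L_1L_2L_3/D$, we have
\begin{equation}\label{eq:l}
  0\leq l_j\leq s,\qquad l_1+l_2+l_3\leq\nu+s.
\end{equation}

\paragraph{Step 2. Three dual vectors.}
The triangle with vertices $0,u,u+p^j$ contains no other lattice points. So $y^j=u\times p^j$ is a primitive vector of $\La^*$. Its coordinates satisfy
\begin{equation}\label{eq:y}
  |y^j_k|\asymp\frac{L_j}{Du_k}\quad(k\neq j),\qquad |y^j_j|=\frac{\eta_j}{Du_j},\quad\text{where }0\leq\eta_j\leq2.
\end{equation}
Thus $N(y^j)\asymp\eta_jL_j^2/D^2\to0$. If $\eta_j\neq0$, Proposition \ref{p:dual} gives
\begin{equation}\label{eq:centre}
  \frac{D^2}{\eta_jL_j^2}\ll\max\big(\eta_j^{1/2}U,\ \eta_j^{-1/2}L_ju_j\big)^s.
\end{equation}

\paragraph{Step 3. The case $s<2/3$.}
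Here all $\eta_j$ are nonzero. Indeed, suppose that $y_j=0$ for a fixed nonzero $y\in\La^*$. Minkowski's theorem gives infinitely many $x\in\La\cap y^\perp$ with $|x_k|\ll1/|x|$ for $k\neq j$, and \eqref{eq:pair} forces $s\geq1$. Now \eqref{eq:centre} yields $D^2/L_j^2\ll\max(U,L_ju_j)^s$. Since $u_3<1$ and $L_3\leq U$, we obtain
\[ 2(\nu-l_3)\leq s,\qquad 2(\nu-l_j)\leq s(1+l_j)\quad(j=1,2). \]
The first inequality and \eqref{eq:l} give $l_1+l_2\leq\frac32s$. Adding the other two, we get $4\nu\leq2s+\frac32s(2+s)=12f(s)$, as required.

\paragraph{Step 4. The planes orthogonal to $y^2$ and $y^3$.}
From now on $s\geq\frac23$. Put $S=s+3$ and $t_0=2S^2/(S+4)$, so that $3f(s)=\max(\frac32s,\,t_0-3)$. Suppose, for a contradiction, that
\[ \nu>\tfrac32s\qquad\text{and}\qquad\alpha+\beta>t_0. \]
If $\eta_jU\geq L_ju_j$ infinitely often, then \eqref{eq:centre} gives $\nu\leq l_j+s/2\leq\frac32s$. So the opposite inequality holds, whence $|y^j_j|\ll|y^j_1|$. It follows from \eqref{eq:y} that $|y^j|=U^{h_j+o(1)}$, where
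\[ h_1=l_1+2-\alpha,\qquad h_2=l_2+2-\alpha,\qquad h_3=l_3+2-\beta, \]
and that
\[ |y^2_1|,|y^2_2|\ll|y^2|\,u_3/U,\qquad |y^3_1|,|y^3_3|\ll|y^3|\,u_2/U. \]
By Minkowski's theorem there is a nonzero $x\in\La$ orthogonal to $y^2$ with $|x|\ll|y^2|^{1/2}$. For it $\max_k|x_ky^2_k|\leq|x_1y^2_1|+|x_2y^2_2|\ll|y^2|^{3/2}u_3/U$. Applying \eqref{eq:pair}, and treating $y^3$ in the same way, we get $h_2\geq2\beta/S$ and $h_3\geq2\alpha/S$. With \eqref{eq:l} this gives
\begin{equation}\label{eq:h}
  \alpha+h_1+\frac{2(\alpha+\beta)}S\leq S,\qquad \beta+1+\frac{2\alpha}S\leq S.
\end{equation}

\paragraph{Step 5. The plane orthogonal to $y^1$.}
We show that
\begin{equation}\label{eq:h1}
  h_1\geq(\beta-\alpha)/2\qquad\text{or}\qquad h_1\geq(\alpha-1)/s.
\end{equation}
Write $y=y^1$ and suppose that the first inequality fails. By \eqref{eq:y},
\[ |y_3|\asymp|y|,\qquad |y_2|\cdot|y|=U^{2h_1-\beta+\alpha+o(1)}\to0,\qquad y_1=o(|y_2|). \]
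In particular $0\neq y_2\to0$, so $|y|\to\infty$. As $\La$ is irrational, at most one pair of opposite primitive dual vectors is orthogonal to $e_1$. Hence $y_1\neq0$ for large $U$. Reflect the coordinates so that $y_1<0<y_2,y_3$, and consider the Klein polyhedron of the new positive orthant.

The lattice $\La\cap y^\perp$ has covolume $\asymp|y|$ and first minimum $\gg1$, so its covering radius is $\ll|y|$. Hence there is $x\in\La$ with $\ip yx=1$ and $0<x_1,x_2\ll|y|$. Then $y_3x_3=1+o(1)$, so $x\in\cO$. Put $a=y+c|y|^{-1}(1,1,1)$, where the constant $c>0$ is so small that $\ip ax<2$. All coordinates of $a$ are positive and $\gg1/|y|$. A vertex $v$ minimizing $\ip a\cdot$ has $\ip yv\leq1$ and $|v|\ll|y|$. Since $e_1\in T_v$ and $y_1<0$, some edge vector $p$ at $v$ has $\ip yp<0$. The point $w=v+p$ satisfies $\ip yw\leq0$ and, by Lemma \ref{l:key}(i), $|w|\ll|y|^{s+1}$.

From $y_2w_2+y_3w_3\leq|y_1|w_1$ and \eqref{eq:y} we get $|\tilde w_2|,|\tilde w_3|\ll|\tilde w_1|/L_1$. In particular $w\notin\R u$. If $\ip yw\neq0$, then $|y_1|w_1\geq1$, so $|\tilde w_1|\geq D/2\geq L_1$. If $\ip yw=0$, then $u\times w$ is a nonzero integer multiple of $y$, and comparing third coordinates gives $|\tilde w_1-\tilde w_2|\gg L_1$. In both cases $|w|\gg UL_1$. Therefore $(s+1)h_1\geq1+l_1=h_1+\alpha-1$, which proves \eqref{eq:h1}.

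\paragraph{Step 6. Conclusion.}
Since $t_0/2+2t_0/S=S$, the first inequality in \eqref{eq:h} implies $\alpha+h_1<t_0/2$. This excludes the first alternative in \eqref{eq:h1}. The second inequality in \eqref{eq:h} gives $(S-2)\alpha>S(t_0-S+1)$. So the second alternative leads to
\[ s(\alpha+h_1)\geq(S-2)\alpha-1>\frac{sS^2+3S-4}{S+4}>\frac{st_0}2, \]
again a contradiction. The inequality in Theorem \ref{t:3} is proved.

\section{Upper bounds for edge stars}\label{s:upper}

For a vertex $v$ let $X_j$ be the largest of $|v_j|$ and the numbers $|v_j+p_j|$, where $p$ runs over the edge vectors. Put $V=V(v)=X_1\cdots X_d$. The box $B=\prod_j[-X_j,X_j]$ contains $v$ and all its edge vectors, so $V\gg1$. In this section $v\in\cO$.

The following count of edges adapts the dyadic argument of Hayes and Larman \cite{HL}.

\begin{lemma}\label{l:V}
  We have $\Delta(v)\ll V\log^{d^2}(2+V)$ and $N(v)\gg V^{-3d}$.
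\end{lemma}

\begin{proof}
  Fix $j$. The linear forms $\phi$ such that $\operatorname{sgn}(x_j)\phi(x)\geq1$ for all nonzero $x\in\La\cap3B$ make up a nonempty polyhedron containing no line. A vertex $\phi_j$ of it equals $\pm1$ at $d$ independent points of $\La\cap3B$. By Cramer's rule $|\phi_j|\ll V$ on $B$. Classify the points $w=v+p$ by the integer parts of $\log_2\phi_1(w),\ldots,\log_2\phi_d(w)$. If $w,w'$ are in the same class, then all $\phi_j(2w-w')$ are positive, so $2w-w'\in\cK$. As $w$ is the midpoint of $w'$ and $2w-w'$, the point $w'$ lies on the same edge as $w$, and $w'=w$. So there are $O(\log^d(2+V))$ edges, which gives the first bound.

  By Lemma \ref{l:key}(i), $\Delta(v)v-p$ is a nonnegative combination of $d$ independent edge vectors. The coefficients are $\ll\Delta(v)V\ll V^3$ by Cramer's rule. The form $\sum_kx_k/v_k$ exceeds $-d$ at every edge vector, so its value at $p$ is $\ll V^3$. Thus $|p_k|\ll V^3v_k$. Taking a nonzero determinant of $v$ and $d-1$ edge vectors, we get the second bound.
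\end{proof}

We use Khinchin's flatness theorem (see \cite{KL}) in the following form. If an open coordinate box with sides $b_k$ contains no point of a lattice, then the dual lattice has a nonzero point $y$ with $|y_k|\ll_d1/b_k$ for all $k$.

\begin{lemma}\label{l:q}
  \textup{(i)} Let $q\in\La\cap\cK$ satisfy $q_k\leq\frac23v_k$ for all $k\neq j$. Then $a_j\geq\ip av/(3q_j)$ for all $a\in T_v^*$, and $X_j\leq3q_j$.

  \textup{(ii)} For each $j$ there is a nonzero $y\in\La^*$ with $|y_j|\ll1/X_j$ and $|y_k|\ll1/v_k$ for all $k$.
\end{lemma}

\begin{proof}
  We have $\ip av\leq\ip aq\leq a_jq_j+\frac23\ip av$. If $w=v$ or $w=v+p$, then some nonzero $a\in T_v^*$ has $a_jw_j\leq\ip aw=\ip av$. This gives (i). By (i), the box $0<x_j<X_j/3$, $0<x_k<\frac23v_k$ ($k\neq j$) contains no lattice points, and (ii) follows from the flatness theorem.
\end{proof}

We also need a refinement for $d=3$. Let $y\in\La^*$ be primitive, $\{j,k,l\}=\{1,2,3\}$ and $y_l>0$. The \emph{$n$-th layer} is $\{x\in\La:\ip yx=n\}$. We say that the sides $b_j,b_k$ are \emph{sufficient} if the projection of each layer to the $(x_j,x_k)$-plane meets every open coordinate rectangle with these sides.

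\begin{lemma}\label{l:layer}
  \textup{(i)} If $|y_j|b_j,|y_k|b_k\ll1$ and the sides $b_j,b_k$ are not sufficient, then some $z\in\La^*\setminus\Z y$ has $|z_j|\ll1/b_j$, $|z_k|\ll1/b_k$, $|z_l|\leq y_l$.

  \textup{(ii)} Let $0<|y_k|v_k\leq2y_lv_l$, $X\geq v_j$ and $|y_j|X\leq|y_k|v_k/100$. If the sides $b_j=X$, $b_k=v_k/100$ are sufficient, then $X_j\leq6X$, except possibly when $y_j<0<y_k$ and $\ip yv=1$.
\end{lemma}

\begin{proof}
  (i) The flatness theorem gives a nonzero form $z'_jx_j+z'_kx_k$ that is integral on the zeroth layer, with $|z'_j|\ll1/b_j$ and $|z'_k|\ll1/b_k$. It agrees on this layer with some $z\in\La^*$. Then $z=z'+ty$, and we may take $0\leq t<1$.

  (ii) Let $x\in\R^3$ have $\ip yx\in\Z$ and $0\leq x_j\leq X$. The corresponding layer contains a point $q=q(x)$ with
  \[ X<q_j<2X,\qquad|q_k-x_k|\leq\frac{v_k}{200},\qquad|q_l-x_l|\leq\frac{|y_k|v_k}{40y_l}\leq\frac{v_l}{20}. \]
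  If $y_k<0$, take $x\in y^\perp$ with $x_j=0$ and $x_k=v_k/4$. Then Lemma \ref{l:q}(i) applies to $q(x)$. If $y_k>0$, then $n=\ip yv$ is positive. For $n\geq2$ the same lemma applies to $q(\lfloor n/2\rfloor v/n)$.

  It remains to treat $y_k>0$, $n=1$, $y_j\geq0$. In this case $y\in T_v^*$. Take $x$ with $\ip yx=1$, $x_j=v_j$, and either $x_k=v_k/4$ or $x_l=v_l/4$. The differences $q(x)-v$ are vectors $z,z'\in T_v\cap y^\perp$ with $0<z_j,z'_j<2X$, $z_k\leq-v_k/2$ and $z'_l\leq-v_l/2$. Given an edge vector $p$, choose $a\in T_v^*\setminus\R y$ with $\ip ap=0$. This is possible because an edge lies in two facets. Put $b=a-\min(a_k/y_k,a_l/y_l)\,y$. Suppose $b_l=0\leq b_k$; the other case is symmetric and uses $z'$. Then $0\leq\ip bz\leq b_jz_j-b_kv_k/2$. Since $b\neq0$, we get $b_j>0$ and $b_kv_k\leq4Xb_j$. Finally $0\geq\ip bp\geq b_jp_j-b_kv_k$, so $p_j\leq4X$.
\end{proof}

\section{Random lattices with a prescribed point}\label{s:random}

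We prescribe a sublattice of $\La^*$ and complete it at random. Random completion of a prescribed sublattice was used for lattice exponents by Moshchevitin \cite{moshchevitin}, and lattices with a dual vector in a coordinate plane by German \cite{german_2017}.

There are two settings. In the first, $\cX$ is the space of unimodular lattices in $\R^d$, $G=\SL_d(\R)$, and we put $y^0=0$. In the second, $d=3$, $y^0=(0,1,-1)$, and $\cX$ consists of the unimodular lattices having $y^0$ as a primitive dual vector. Then $G\cong\SL_2(\R)\ltimes\R^2$ is the stabilizer of the form $\ip{y^0}\cdot$. In both settings $\cX$ is a homogeneous space of $G$ with an invariant probability measure $\mathfrak m$.

\begin{definition}
  A \emph{seed} is a pair $(u,\Ga)$, where $u$ has positive coordinates and $\Ga$ is a lattice in $u^\perp$ whose covolume is the Euclidean norm $|u|_2$. In the second setting we require $y^0$ to be a primitive vector of $\Ga$. The \emph{random lattice} $\La\in\cX$ of the seed is defined by $\La^*=\Ga+\Z\theta$, where $\theta$ is uniformly distributed on the torus $\{\ip\theta u=1\}/\Ga$.
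\end{definition}

The point $u$ is primitive in $\La$, and the set $\La+\R u$ depends only on the seed. On each line of this set other than $\R u$, the points of $\La$ form a uniformly distributed coset of $\Z u$. In particular, $\La$ is almost surely irrational. For $d=3$ the map $x\mapsto u\times x$ takes $\La$ onto $\Ga$.

Let $E$ be a convex set symmetric about $0$. The volumes of its parallel sections decrease away from the origin. Hence the expected number of points of $\La^*\setminus\Ga$ in $E$ is
\begin{equation}\label{eq:mean}
  |u|_2^{-1}\sum_{n\neq0}\vol_{d-1}\big(E\cap\{\ip yu=n\}\big)\leq\vol E.
\end{equation}
For $n\geq1$ and small $\kappa>0$ the set $\{|y|\leq2^n,\ N(y)\leq\kappa n^{-d-1}\}$ is covered by $O((n+|\log\kappa|)^{d-1})$ centred boxes of volume $O(\kappa n^{-d-1})$. Summing over $n$, we obtain an analogue of an estimate of Skriganov \cite{skriganov}. With probability at least $1-\delta$,
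\begin{equation}\label{eq:generic}
  N(y)\gg_\delta\log^{-d-1}(2+|y|)\qquad\text{for all }y\in\La^*\setminus\Ga.
\end{equation}

For a vertex $v$ put $H=2+\max_k\max(|v_k|,|v_k|^{-1})$. We write $a\lesssim b$ if $a\leq C(\log H)^Cb$. Seeds will depend on a large integer $U$. Implied constants may depend on $\delta$ and on fixed exponents, but not on $U$, the seed, $\theta$ or $v$.

\begin{proposition}\label{p:baire}
  Let $\nu,s>0$. Suppose that for each large $U$ we have a set $\Omega_U$ of positive Lebesgue measure in the manifold of seeds such that, uniformly on $\Omega_U$,

  \textup{(a)} $|u|\asymp U$, $N(u)\asymp U^{-\nu}$, and $\min\{|y|:y\in\Ga\setminus\Z y^0\}\to\infty$;

  \textup{(b)} for each $\delta>0$ and $U\geq U_0(\delta)$, with probability $1-O(\delta)$ all vertices satisfy
  \begin{equation}\label{eq:goal}
    V(v)\lesssim(2+|v|)^s.
  \end{equation}
  Then some irrational lattice has $d\,\omega(\La)\geq\nu$ and $\sigma(\La)\leq s$.
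\end{proposition}

\begin{proof}
  Shrinking $\Omega_U$ and passing to a subsequence, assume that $\Omega_U$ has finite measure and that $u/|u|$ tends uniformly to a vector $e$. Let $\mu_U$ be the distribution of $\La$ when the seed is chosen at random in $\Omega_U$. The triples $(u,\Ga,\theta)$ are local coordinates on $\cX$, so $\mu_U$ is absolutely continuous with respect to $\mathfrak m$.

  \paragraph{Step 1. The measures $\mu_U$ tend to $\mathfrak m$.}
  Let $E$ be a bounded open symmetric convex set. By (a) and \eqref{eq:mean}, for large $U$
  \begin{equation}\label{eq:tight}
    \mu_U\{\La:(\La^*\setminus\Z y^0)\cap E\neq\varnothing\}\leq\vol E.
  \end{equation}
  By Mahler's criterion the sequence is tight, and any limit $\mu$ satisfies \eqref{eq:tight}. The group $\cN_u$ of maps $x\mapsto x+\ip bxu$, $b\perp u$, acts by translations of $\theta$. So $\mu$ is $\cN_e$-invariant.

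  The group $\cN_e$ is the expanding horospherical subgroup of a diagonalizable flow $g_t\in G$. In the first setting take the flow with exponents $(d-1,-1,\ldots,-1)$ in a basis beginning with $e$. In the second take exponents $(1,-1,0)$ in a basis $e,e',e''$ with $e'\perp y^0$. The flow is mixing by the Howe--Moore theorem. In the second setting we apply that theorem to $\SL_2(\R)$, which is ergodic on $\cX$ because $\SL_2(\Z)$ is ergodic on the torus. Mixing implies equidistribution of expanding horospheres \cite[Section 2.2]{KM}. That is, for $\phi\in C_c(\cX)$ and a ball $B\subset\cN_e$ of measure one,
  \[ \int_B\phi(g_tn\La)\,dn\to\int\phi\,d\mathfrak m\qquad(t\to+\infty) \]
  uniformly for $\La$ in compact sets. The measures $g_{-t}\mu$ are $\cN_e$-invariant, and they are tight because they all satisfy \eqref{eq:tight}. Integrating the last display against $g_{-t}\mu$, we get $\int\phi\,d\mu=\int\phi\,d\mathfrak m$.

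  \paragraph{Step 2. Stability of edge stars.}
  The irrational lattices form a $G_\delta$-set $\cI\subset\cX$ of full measure. Within $\cI$, follow the lattice points through a small linear perturbation. A lattice point that is not a vertex is a convex combination of others in its orthant, and remains so. A supporting inequality of $\cK$ with strictly positive coefficients remains valid, with the same cases of equality, since only finitely many lattice points are relevant. Vertices and edges are cut out by such inequalities, as no edge is parallel to an axis. So they persist, and $\Delta(v)$ cannot decrease.

  For almost every $\La$ no point of $\La^*\setminus\Z y^0$ has a zero coordinate. Then each facet of $\cK$ either has a strictly positive normal or is orthogonal to $y^0$. In the latter case it lies in the first layer by Kronecker's theorem, and its inequality holds throughout $\cI$. Thus every edge star is locally constant at almost every $\La$.

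  \paragraph{Step 3. A category argument.}
  Put $\psi(r)=(2+r)^s\exp\sqrt{\log(2+r)}$. Call a vertex \emph{bad} if $\Delta(v)>\psi(|v|)$, and let $\cB_R\subset\cI$ be the set of lattices having a bad vertex with $|v|>R$. By Lemma \ref{l:V}, \eqref{eq:goal} implies $H\lesssim(2+|v|)^{O(1)}$. Hence $\log H\ll\log(2+|v|)$ and $\Delta(v)\ll(2+|v|)^s\log^{O(1)}(2+|v|)$. So (b) gives
  \[ \lim_{R\to\infty}\limsup_{U\to\infty}\mu_U(\cB_R)=0. \]
  By Step 2 the set $\cB_R$ is open in $\cI$, so $\mathfrak m(\cB_R)\to0$ by Step 1. Fix $R_0$ such that $\cF=\cI\setminus\cB_{R_0}$ has positive measure. Let $\cY\subset\cF$ be the support of $\mathfrak m|_\cF$ in $\cI$. It is nonempty and closed in $\cI$, and hence a Baire space.

  Let $\cW$ be an open set meeting $\cY$, so that $\gamma=\mathfrak m(\cW\cap\cF)>0$. Choose $R>R_0$ with $\limsup_U\mu_U(\cB_R)<\gamma/2$. By Step 2, almost every point of $\cW\cap\cF$ has a neighbourhood in $\cW$ in which no bad vertex has $R_0<|v|\leq R$. The union $\cW'$ of these neighbourhoods has $\liminf_U\mu_U(\cW')\geq\gamma$, and $\cI\cap\cW'\setminus\cB_R\subset\cF$. Thus $\mu_U(\cW\cap\cF)>0$ for large $U$. By absolute continuity, $\mu_U(\cW\cap\cY)>0$.

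  In view of (a), for each $n$ the open set of lattices having a point $x$ with $|x|>n$ and $N(x)<|x|^{1/n-\nu}$ is therefore dense in $\cY$. Any lattice of $\cY$ lying in all these sets has the required properties.
\end{proof}

Two lemmas will help to check (b). The first deals with $v=\pm u$, if these points are vertices.

\begin{lemma}\label{l:u}
  Suppose that for each $j$ the set $\La+\R u$ contains a point $x^j$ with $x^j_j=L_ju_j$, $L_j\geq1$, and $x^j_k=o(u_k)$ for $k\neq j$ as $U\to\infty$. Then $V(u)\ll_\delta N(u)L_1\cdots L_d$ with probability at least $1-\delta$. For $d=3$ it is enough that $\Ga$ contain vectors $y^j$ with $u_jy^j_j=o(N(u))$ and $u_k|y^j_k|\asymp L_jN(u)$ for $k\neq j$, where $L_j\to\infty$.
\end{lemma}

\begin{proof}
  We have $x^j+\vartheta u\in\La$, where $\vartheta$ is uniform modulo $1$. With probability at least $1-\delta/d$ some positive integer $n\ll_\delta1$ has $\frac14<\{n\vartheta\}<\frac12$. Apply Lemma \ref{l:q}(i) to $q=nx^j+\{n\vartheta\}u$. For the last assertion solve $u\times x^j=\pm y^j$.
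\end{proof}

For a vertex $v\neq\pm u$ put
\[ \Sigma=\{y\in\Ga\setminus\{0\}:|y_kv_k|\leq C_0\text{ for all }k\}, \]
where $C_0=C_0(d)\geq2$ is sufficiently large.

\begin{lemma}\label{l:Sigma}
  Assume \eqref{eq:generic}.

  \textup{(i)} There is a nonzero $y\in\La^*\cap v^\perp$ with $|y_kv_k|\ll N(v)^{1/(d-1)}$ for all $k$. Either $y\in\Sigma$ or $N(v)\gtrsim1$.

  \textup{(ii)} If $\Sigma=\varnothing$, then $V\lesssim1$.

  \textup{(iii)} If $d=3$ and $\Sigma\neq\varnothing$, put $Y_j=\max_{y\in\Sigma}|y_j|^{-1}\in(0,\infty]$. Then $X_j\lesssim Y_j$ and $|v_j|/N(v)\lesssim Y_j$.
\end{lemma}

\begin{proof}
  In the coordinates $y_kv_k$ the lattice $\La^*\cap v^\perp$ has covolume $\asymp N(v)$. Its shortest vector $y$ has norm $\rho_1\ll N(v)^{1/(d-1)}$, so $N(y)\ll N(v)^{1/(d-1)}$. Now (i) follows from \eqref{eq:generic}. Applying \eqref{eq:generic} to the vector from Lemma \ref{l:q}(ii), we see that either this vector lies in $\Sigma$ or $X_j\lesssim|v_j|/N(v)$. This proves (ii) and reduces (iii) to its second inequality.

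  That inequality is clear if $N(v)\gtrsim1$, so let $y\in\Sigma$. The second minimum $\rho_2\asymp N(v)/\rho_1$ is attained at a vector $z\notin\Ga$, since $v\notin\R u$. Subtracting a multiple of $y$, we can make one of the numbers $|z_kv_k|$ at most $\rho_1$ while the others remain $\ll\rho_2$. Then $N(z)\ll\rho_1\rho_2^2/N(v)\ll\rho_2$, and \eqref{eq:generic} gives $\rho_2\gtrsim1$. Hence $N(v)\gtrsim\rho_1\geq|y_jv_j|$.
\end{proof}

\section{Proof of sharpness}\label{s:sharp}

We apply Proposition \ref{p:baire} to three families of seeds. We always assume \eqref{eq:generic}, so \eqref{eq:goal} has to be checked only for $v=\pm u$ and for vertices with $\Sigma\neq\varnothing$.

For Theorem \ref{t:3} we take $\nu=3f(s)$. The resulting lattice has $f(s)\leq\omega\leq f(\sigma)\leq f(s)$, hence $\sigma=s$ and $\omega=f(s)$. The value $s=0$ is attained by the lattices of totally real cubic fields, whose Klein polyhedra are periodic.

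Let $Q\geq1$ and $0<\tau\leq1/Q$. We say that $\xi$ has \emph{type} $(Q,\tau)$ if
\[ \xi=[a_0;1,\ldots,1,\lceil1/(Q\tau)\rceil,b_1,b_2,\ldots],\qquad b_i\leq10i^2, \]
where the ones continue until the denominator of the convergent first exceeds $Q$. For each $a_0$ these numbers form a set of positive measure. That convergent $m_0/n_0$, which we call \emph{exceptional}, has $n_0\asymp Q$ and $|n_0\xi-m_0|\asymp\tau$. By Legendre's theorem,
\begin{equation}\label{eq:type}
  |n\xi-m|\gg\frac1{(1+|n|)\log^2(2+|n|)}\qquad\text{for }(m,n)\in\Z^2\setminus\Z(m_0,n_0).
\end{equation}

\subsection{Theorem \ref{t:3} for $0<s\leq s_0$}

We use the first setting. Put $l_1=l_2=\frac34s$ and $l_3=\nu-\frac12s$. Then $\nu/2\leq l_j<\nu\leq2s$ and
\begin{equation}\label{eq:lj}
  l_1+l_2+l_3=\nu+s,\qquad2(\nu-l_3)=s,\qquad2(\nu-l_j)\leq s(1+l_j)\quad(j=1,2).
\end{equation}
Take $u$ with $u_1,u_2\in(U,2U)$ and $D=1/N(u)\in(U^\nu,2U^\nu)$. Take $\xi_j\in(2j,2j+1)$ of type $(Q_j,\tau)$, where
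\[ Q_j=U^{l_j-\nu/2}\log U,\qquad\tau=U^{-\nu/2}/\log U. \]
Use the mutually dual coordinates $\bar x_k=x_k/(u_k\sqrt D)$ and $\check y_k=y_ku_k\sqrt D$. Let $\Ga$ consist of the points with
\[ \check y_k=c(\xi_{k+1}-\xi_{k+2})(n\xi_k-m),\qquad(m,n)\in\Z^2, \]
where indices are taken modulo $3$ and $c\asymp1$ is fixed by the covolume condition. The parameters $u,\xi_1,\xi_2,\xi_3$ are local coordinates on the manifold of seeds, so we get a set of positive measure.

We have $|\check y|\asymp\max(|m|,|n|)$. Let $y^j\in\Ga$ correspond to the exceptional convergent of $\xi_j$. A nonzero $y\in\Ga$ with $|y|\leq U^{1/3}$ would have $\check y_3=o(\tau)$ and $|\check y||\check y_3|\ll U^{-1/3}$, contrary to \eqref{eq:type}. So (a) holds, and $\log U\ll\log H$ whenever $\Sigma\neq\varnothing$. Lemma \ref{l:u} with $L_j=Q_j\sqrt D$ gives $V(u)\lesssim U^s$.

Let $v\neq\pm u$ and $\Sigma\neq\varnothing$. Let $r=|\bar v_j|$ be the largest and $r'$ the second largest of the numbers $|\bar v_k|$. The vector $z=u\times v\in\Ga\setminus\{0\}$ has $\check z=(\bar v_3-\bar v_2,\bar v_1-\bar v_3,\bar v_2-\bar v_1)$, so
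\[ 1\ll|\check z|\leq2r,\qquad|\check z_j|\leq2r'. \]
Each $y\in\Sigma$ has $|\check y_j|\ll1/r\ll1$, and its other two coordinates satisfy $|\check y_k|\asymp|\check y|$. For large $|\check y|$ this follows from $\check y_1+\check y_2+\check y_3=0$, and for bounded $|\check y|$ from \eqref{eq:type}, as $Q_k\to\infty$. Consequently $|\check y|\ll1/r'$, and Lemma \ref{l:Sigma}(iii) gives
\begin{equation}\label{eq:VI}
  V\lesssim\sqrt D\,\max_{y\in\Sigma}|\check y_j|^{-1}\max_{y\in\Sigma}|\check y|^{-2}.
\end{equation}
Note also that $|v|\geq U\sqrt D\,r'$. By \eqref{eq:type}, each $y\in\Sigma\cup\{z\}$ either lies in $\Z y^j$ or has $|\check y||\check y_j|\gtrsim1$. In both cases
\begin{equation}\label{eq:min}
  |\check y_j|\gtrsim\min(\tau,1/|\check y|),\qquad|\check y|\gtrsim\min(Q_j,1/|\check y_j|).
\end{equation}

\paragraph{Case 1. $y^j\notin\Sigma$.}
All $y\in\Sigma$ have $|\check y||\check y_j|\gtrsim1$, whence $|\check y|\gtrsim r$ and $|\check y_j|\gtrsim r'$. Also $rr'\gtrsim1$, because $rr'\leq1$ implies $z\in\Sigma$. Thus $1\ll V\lesssim\sqrt D/(r'r^2)\lesssim\sqrt D/r$. It follows that $r'\gtrsim1/r\gtrsim1/\sqrt D$. So $|v|\gtrsim U$, and $V\lesssim\sqrt D\lesssim|v|^s$.

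\paragraph{Case 2. $y^j\in\Sigma$.}
Then $r\ll1/\tau$ and $r'\ll1/Q_j$. Applying \eqref{eq:min} to $z$ gives $r'\gtrsim\tau$ and $r\gtrsim Q_j$. Applying it to $y\in\Sigma$ then gives $|\check y_j|\gtrsim\tau$ and $|\check y|\gtrsim Q_j$. By \eqref{eq:VI},
\[ V\lesssim\frac{\sqrt D}{\tau Q_j^2}\lesssim U^{2(\nu-l_j)}. \]
We have $|v|\geq U\sqrt D\,r'\gtrsim U$, and for $j=1,2$ also $|v|\geq U\sqrt D\,r\gtrsim U^{1+l_j}$. So \eqref{eq:goal} follows from \eqref{eq:lj}.

\subsection{Theorem \ref{t:3} for $s>s_0$}

We use the second setting. Put
\[ A=U^{\frac{2(s+3)}{s+7}},\quad Q=\frac AU,\quad\zeta=A^{-\frac{s+1}2},\quad J=A^{\frac s{s-2}},\quad W=\sqrt{AJ},\quad\tau=\frac\zeta J. \]
Since $s>4$, we have $U<A<W\leq U^2$, $J\leq A^{s/2}$ and $W\zeta\leq1/A$. Moreover,
\begin{equation}\label{eq:par}
  \frac{Q^3}\zeta=U^s,\qquad\frac1{\zeta\tau A}=W^s,\qquad\frac1{\zeta A}=A^{\frac{s-1}2},\qquad\frac W{\zeta A}=W^{s/2}.
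\end{equation}
Take $\xi_2,\xi_3\in(U,U+1)$ of type $(Q,\tau)$ and $\e\in(\zeta/Q,2\zeta/Q)$. Define
\[ u=(\xi_2+\xi_3,\e,\e),\qquad\Ga=\{(-n\e,\ n\xi_2-m,\ n\xi_3+m):m,n\in\Z\}. \]
This is a seed, since $y^0\times(-\e,\xi_2,\xi_3)=u$, and $\xi_2,\xi_3,\e$ are local coordinates on the manifold of seeds. For $y\in\Ga$ write $n(y)=|n|=|y_1|/\e$. Then $|y_2+y_3|\asymp n(y)U$. As $U\e^2\asymp U^{-\nu}$, condition (a) holds.

Let $y^2,y^3\in\Ga$ correspond to the exceptional convergents of $\xi_2,\xi_3$. The coordinates of $y^2$ have orders $\zeta,\tau,A$, and those of $y^3$ have orders $\zeta,A,\tau$. Lemma \ref{l:u} applies to $y^0,y^2,y^3$ with $L_1=1/(U\e)$ and $L_2=L_3=A/(U\e)$. It gives $V(u)\ll Q^2/\e\ll U^s$.

Let $v\neq\pm u$ and $\Sigma\neq\varnothing$. Consider
\[ z=u\times v=\big(\e(v_3-v_2),\ \e v_1-u_1v_3,\ u_1v_2-\e v_1\big)\in\Ga\setminus\{0\}, \]
for which $n(z)=|v_2-v_3|$. If $y\in\Sigma$, $n(y)\neq0$ and $|y_3|\geq|y_2|$, then
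\begin{equation}\label{eq:ny}
  \e|v_1|,\ \ U|v_3|,\ \ |z_2|\ \ll\ 1/n(y).
\end{equation}
The same holds with the indices $2$ and $3$ interchanged.

\paragraph{Case 1. $y^0\in\Sigma$.}
Here $|v_2|,|v_3|\ll1$, so $n(z)\ll1$, and $|z_2|,|z_3|\gg1$ by \eqref{eq:type}. By \eqref{eq:ny} all $y\in\Sigma$ have $n(y)\ll1$, so $Y_2,Y_3\ll1$. Put $\rho=\min(|v_2|,|v_3|)$. Lemma \ref{l:Sigma}(iii) gives $V\lesssim X_1$ and $1/\rho\lesssim|v_1|$.

Apply Lemma \ref{l:layer} to $\pm y^0$ with $j=1$, $|v_k|=\rho$ and $X=X_1/7$. Either $X_1\leq7|v_1|$, or there is $y\in\La^*\setminus\Z y^0$ with $|y_1|\ll1/X_1$, $|y_k|\ll1/\rho$, $|y_l|\leq1$. If $y\notin\Ga$, then $X_1\lesssim1/\rho\lesssim|v|$ by \eqref{eq:generic}. If $y\in\Ga$, then $X_1\ll1/\e\ll U^s$ and $U\ll1/\rho\lesssim|v|$. In all cases \eqref{eq:goal} holds.

\medskip
From now on $y^0\notin\Sigma$, and by symmetry we may assume $|v_2|>C_0$. Every $y\in\Sigma$ then has $|y_2|<1$. Hence $n(y)\neq0$, $|y_3|\asymp n(y)U$, and \eqref{eq:ny} holds. In particular, $|v_2|\asymp n(z)$ and $\log U\ll\log H$. So
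\begin{equation}\label{eq:sym}
  |z_2|\ll1/n(y),\qquad|y_2|\ll1/n(z)\qquad(y\in\Sigma).
\end{equation}

\paragraph{Case 2. $y^2\notin\Sigma$.}
Let $y\in\Sigma$. By \eqref{eq:type} and \eqref{eq:sym}, $n(y)\gtrsim n(z)$. If $z\notin\Z y^2$, then likewise $n(y)\lesssim n(z)$. If $z\in\Z y^2$, then $v\perp y^2$, and by \eqref{eq:ny}
\[ C_0<\max_k|v_ky^2_k|\leq|v_1y^2_1|+|v_3y^2_3|\ll Q/n(y), \]
so again $n(y)\ll Q\ll n(z)$. Therefore
\[ Y_1\lesssim\frac1{n(z)\e},\qquad Y_2\lesssim n(z),\qquad|v_3|\ll Y_3\lesssim\frac1{n(z)U}. \]
Lemma \ref{l:Sigma}(iii) gives $V\lesssim1/\e\ll U^s$ and $|v_1v_3|\gtrsim1/n(z)$. So $|v_1|\gtrsim U$, and \eqref{eq:goal} holds.

\paragraph{Case 3. $y^2\in\Sigma$.}
By \eqref{eq:sym}, $|z_2|\ll1/Q$ and $n(z)\ll1/\tau$. Whether or not $z\in\Z y^2$, it follows that $n(z)\gtrsim Q$ and $|z_2|\gtrsim\tau$. Using \eqref{eq:sym} again, we obtain in the same way $n(y)\gtrsim Q$ and $|y_2|\gtrsim\tau$ for all $y\in\Sigma$. By Lemma \ref{l:Sigma}(iii),
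\begin{equation}\label{eq:crude}
  X_1\lesssim1/\zeta,\qquad X_2\lesssim1/\tau,\qquad X_3\lesssim1/A,\qquad|v_1v_2|\gtrsim A,\qquad|v_2|\gtrsim Q.
\end{equation}
Thus $V\lesssim W^s$, which suffices if $|v|\geq W$. Otherwise $\log H\asymp\log U$ by Lemma \ref{l:V}. Let $\ell$ be a sufficiently large fixed power of $\log U$. We may assume $|v|\leq W/\ell^3$. Reflect the coordinates so that $v\in\cO$, and take $y=\pm y^2$ with $y_3>0$. Then $v_1v_2\geq A/\ell$ and $v_2\geq Q/\ell$.

For the layers of $y$, the sides $b_1,b_2\leq1/\zeta$ are sufficient whenever
\begin{equation}\label{eq:suff}
  b_1b_2\geq\ell A,\qquad b_2\geq\ell Q.
\end{equation}
Indeed, otherwise Lemma \ref{l:layer}(i) gives $y'\in\La^*\setminus\Z y$ with $N(y')\ll1/\ell$, $|y'_2|\ll1/(\ell Q)$ and $|y'_3|\ll A$. By \eqref{eq:generic} it lies in $\Ga$. Then $n(y')\ll Q$, contrary to \eqref{eq:type}.

Apply Lemma \ref{l:layer}(ii) with $(j,k,l)=(2,1,3)$ and $X=\ell^3v_2$. The sides are sufficient by \eqref{eq:suff}, and
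\[ \frac{|y_2|X}{|y_1|v_1}\ll\frac{\ell^4v_2^2}{AJ}\leq\ell^{-2}. \]
Also $|y_1|v_1\ll\zeta W\to0$. Hence $|y_1|v_1\leq2y_3v_3$, since otherwise $0<|\ip yv|<1$. Outside the exceptional case of the lemma we get $X_2\lesssim|v|$, and by \eqref{eq:par} and \eqref{eq:crude}
\[ V\lesssim|v|A^{(s-1)/2}\lesssim|v|^s. \]

In the exceptional case $y_2<0<y_1$ and $\ip yv=1$, so $y_3v_3\to1$. By \eqref{eq:suff} the zeroth layer has a point $q$ with $0<q_1<A/W$ and $\ell W<q_2<2\ell W$. Here $A/W=W/J\leq v_1/\ell^2$. The number $y_3q_3=|y_2|q_2-y_1q_1$ is positive and tends to zero. So Lemma \ref{l:q}(i) gives $X_2\lesssim W$, and $a_2\gtrsim\ip av/W$ for all $a\in T_v^*$.

If $v_2\leq2\ell Q$, then $v_1\gtrsim A/Q=U$, and $V\lesssim W/(\zeta A)=W^{s/2}\leq U^s\lesssim|v|^s$. If $v_2>2\ell Q$, then by \eqref{eq:suff} the first layer has a point $q'$ with $\ell^3v_1<q'_1<2\ell^3v_1$ and $0<q'_2<v_2/2$. It satisfies $0<q'_3<v_3$. For $a\in T_v^*$ the inequality $\ip a{q'-v}\geq0$ gives $a_1\gtrsim a_2v_2/v_1$. As in Lemma \ref{l:q}, it follows that $X_1\lesssim Wv_1/v_2$. Therefore
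\[ V\lesssim\frac{W^2v_1}{Av_2}=\frac{Jv_1}{v_2}\lesssim\frac JA|v|^2\leq A^{(s-2)/2}|v|^2\lesssim|v|^s. \]
This completes the proof of Theorem \ref{t:3}.

\subsection{Theorem \ref{t:d}}

We use the first setting. Number the coordinates of $\R^{d-1}$ by $2,\ldots,d$, and for $z\in\R^{d-1}$ put $z_1=-z_2-\ldots-z_d$. Let $K=K(d)$ be a large constant, chosen below, and let $\lambda$ be large in terms of $K$.

\paragraph{Step 1. An auxiliary lattice.}
There is a set of positive measure of unimodular lattices $M\subset\R^{d-1}$ with the following properties.
\begin{enumerate}
  \item[(M1)] For some $r$ with $1\leq r\leq U^{O(K)}$, the lattice $M$ has points within $U^{-2\lambda}$ of $re_2,\ldots,re_d$.
  \item[(M2)] All nonzero $z\in M^*$ have $|z_k|\gg U^{-4\lambda}|z|^{-d}$ for $1\leq k\leq d$.
  \item[(M3)] All nonzero $z\in M\cup M^*$ with $|z|\leq U^K$ have $|z_2\cdots z_d|\gg1$ and $|z_k|\gg|z|^{-d}$ for $1\leq k\leq d$.
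\end{enumerate}
Indeed, apply a generic diagonal matrix to the lattice of a totally real field of degree $d-1$, and normalize. By the Borel--Cantelli lemma the result satisfies (M3) with no restriction on $|z|$. Round its basis to $R^{-1}\Z^{d-1}$, where $R=\lceil U^{(d+2)K}\rceil$, and normalize again. The new lattice contains $r\Z^{d-1}$ with $r\asymp R^{d-2}$. Finally, apply a random $g\in\SL_{d-1}(\R)$ within $U^{-3\lambda}$ of the identity. Then (M1) and (M3) hold. For a given dual vector, the probability that $|z_k|<t$ is $O(tU^{3\lambda})$. So (M2) fails with probability $O(U^{-\lambda})$.

\paragraph{Step 2. The seeds.}
Let $\e=U^{-\lambda-1/(d-1)}$. Take $u_1\in(U,2U)$ and $u_2,\ldots,u_d\in(\e,2\e)$, and put
\[ L=N(u)^{-1/(d-1)}\asymp U^\lambda,\qquad\Ga=\Big\{\Big(\frac{z_1}{Lu_1},\ldots,\frac{z_d}{Lu_d}\Big):z\in M^*\Big\}. \]
These seeds form a set of positive measure. Nonzero vectors of $\Ga$ have norm $\gg U^{1/(d-1)}$, so (a) holds with $\nu=(d-1)\lambda$. The map
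\[ w(x)=\frac1L\Big(\frac{x_k}{u_k}-\frac{x_1}{u_1}\Big)_{2\leq k\leq d} \]
takes $\La$ onto $M$ with kernel $\Z u$. By (M1), Lemma \ref{l:u} applies with all $L_j\asymp Lr$. For $j=1$ we use the point of $M$ near $-r(1,\ldots,1)$. Hence $V(u)\ll Lr^d\leq U^{\lambda+O(K)}$. The series $\sum_{w\in M\setminus\{0\}}|w|^{-d}$ converges, and each $x_k/u_k$ is uniform modulo $1$. So with probability at least $1-\delta$,
\begin{equation}\label{eq:primal}
  |x_k|\gg u_k|w(x)|^{-d}\qquad\text{for all }x\in\La\setminus\Z u\text{ and all }k.
\end{equation}

\paragraph{Step 3. The other vertices.}
Let $v\neq\pm u$ and $\Sigma\neq\varnothing$. Put $E=L(2+|v|)$. We have $|w(v)|\leq U|v|$, so \eqref{eq:primal} gives $|v_k|\geq E^{-O(1)}$. The vectors from Lemma \ref{l:q}(ii) therefore have norm at most $E^{O(1)}$. By \eqref{eq:generic} and (M2), their coordinates are at least $E^{-O(1)}$ in absolute value. Thus $V\leq E^{K_1}$, where $K_1$ depends on $d$ but not on $K$ or $\lambda$. If $|v|\geq U^{K_1}$, this gives $V\ll|v|^{\lambda+K_1}$.

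Let $|v|<U^{K_1}$, and take $K\geq K_1+1$. By (M3), the coordinates of $w(v)$ are $\gg U^{-d(K_1+1)}$ in absolute value. For $k\geq2$ we have $v_k=u_k(Lw_k(v)+v_1/u_1)$, and the first term dominates because $\lambda$ is large. Together with \eqref{eq:primal} for $k=1$, this shows that all $|v_k|\geq U^{-K_2}$, where $K_2$ also does not depend on $K$ or $\lambda$. We now fix $K=\max(K_1,K_2)+1$. Then (M3) applies to every $z\in M^*$ corresponding to a vector of $\Sigma$. By (M3) and \eqref{eq:generic}, the vectors $y$ from Lemma \ref{l:q}(ii) have $|y_1|\geq U^{-\lambda-O(1)}$ and $|y_k|\geq U^{-O(1)}$ for $k\geq2$. Hence $V\leq U^{\lambda+O(1)}$.

By (M3), each $y\in\Sigma$ has $|y_2\cdots y_d|\gg U$. In particular $|v_2\cdots v_d|\ll1/U$. The vector $y$ from Lemma \ref{l:Sigma}(i) has $|y_2\cdots y_d|\ll|v_1|$. So both alternatives in that lemma give $|v_1|\gtrsim U$.

Thus (b) holds with $s=\lambda+c_d$, and Proposition \ref{p:baire} completes the proof of Theorem \ref{t:d}.

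\section{On turning the inequality into an equality}\label{s:equality}

Theorem \ref{t:3} shows that for $d=3$ no identity $\omega=c\sigma$ is possible. German \cite[Section 7.3]{german_survey} suggested looking for a characteristic better suited to an equality than the determinant. One such characteristic is
\[ \ang(v)=d!\,\vol\{a\in T_v^*:\ip av\leq1\}. \]
For $d=2$ it is the integer angle at $v$, since both edges lie at integer distance one from the origin.

\begin{proposition}
  Every irrational lattice $\La\subset\R^d$ satisfies
  \[ \omega(\La)=\frac1d\limsup_{\substack{v\textup{ a vertex}\\|v|\to\infty}}\frac{\log\ang(v)}{\log|v|}. \]
\end{proposition}

\begin{proof}
  Since $T_v^*\subset\cO$, we have $\ang(v)\leq1/N(v)$, which gives one inequality. For the other, observe that if $N(x)\leq1$, $|x|\to\infty$, and a vertex $v$ has $|v_k|\ll|x_k|$ for all $k$, then $\min_k|v_k|\to0$, so $|v|\to\infty$. By Lemma \ref{l:key}(ii), $\omega(\La)$ can therefore be computed along vertices $x$.

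  Let $x\in\cO$ be a vertex. For each $a$ in the box $\frac1{2d}\leq a_kx_k\leq\frac1d$, the form $\ip a\cdot$ attains its minimum over $\cK$ at a vertex $v$ with $\ip av\leq1$. Such a vertex has $v_k\leq2dx_k$. There are only $O(1)$ of them, because no nonzero lattice point $z$ has $|z_k|<x_k$ for all $k$. So one of them has $\ang(v)\gg1/N(x)$, and the result follows.
\end{proof}

The quantity $\ang(v)$ depends on the position of the origin as well as on the edge star, so it is not the affine invariant asked for in \cite[Question 2]{BG}. Our results also leave the following questions open.

\emph{Question 1:} What is the analogue of $f$ for $d\geq4$? Theorem \ref{t:d} determines the supremum of $\omega$ subject to $\sigma\leq s$ only up to an additive constant depending on $d$.

\emph{Question 2:} For $s>s_0$ our extremal lattices have a dual vector in a coordinate plane. Is the value $f(s)$ also attained when both $\La$ and $\La^*$ are irrational?

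\begin{thebibliography}{99}

\bibitem{BG}
E.\,R.\,Bigushev, O.\,N.\,German, \emph{Diophantine exponents of lattices and the growth of higher-dimensional analogues of partial quotients}, Sb. Math. \textbf{214}:3 (2023), 349--362; arXiv:2207.06093.

\bibitem{german_2007}
O.\,N.\,German, \emph{Klein polyhedra and lattices with positive norm minima}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 175--190.

\bibitem{german_2017}
O.\,N.\,German, \emph{Diophantine exponents of lattices}, Proc. Steklov Inst. Math. \textbf{296}, suppl. 2 (2017), 29--35.

\bibitem{german_problems}
O.\,N.\,German, \emph{Problems concerning Diophantine exponents of lattices}, arXiv:1811.11999.

\bibitem{german_survey}
O.\,N.\,German, \emph{Geometry of Diophantine exponents}, arXiv:2210.16553.

\bibitem{HL}
A.\,C.\,Hayes, D.\,G.\,Larman, \emph{The vertices of the knapsack polytope}, Discrete Appl. Math. \textbf{6} (1983), 135--138.

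\bibitem{KL}
R.\,Kannan, L.\,Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. \textbf{128} (1988), 577--602.

\bibitem{KM}
D.\,Y.\,Kleinbock, G.\,A.\,Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{moshchevitin}
N.\,Moshchevitin, \emph{On Diophantine exponents of lattices}, arXiv:2512.24913.

\bibitem{moussafir}
J.-O.\,Moussafir, \emph{Convex hulls of integral points}, J. Math. Sci. (N.Y.) \textbf{113}:5 (2003), 647--665.

\bibitem{skriganov}
M.\,M.\,Skriganov, \emph{Ergodic theory on $\SL(n)$, Diophantine approximations and anomalies in the lattice point problem}, Invent. Math. \textbf{132} (1998), 1--72.

\end{thebibliography}

\end{document}
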